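\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\centerline{\Large \bf The Number of Separable Integers}
\vskip 15pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two integers interlock if their divisors larger than 1 alternate, and an integer is separable if it interlocks with some integer. In 1978, Erd\H os and Hall asked whether the number $A(x)$ of separable integers up to $x$ is $o(x)$. We prove that it is, and more precisely that
$$
A(x)\sim\frac{e^{-\gamma}}{\log 3-1}\cdot\frac{x}{\log\log x}\qquad(x\to\infty).
$$
\end{abstract}

\section{Introduction and notation}

Let $m$ and $n$ be positive integers. They are said to {\it interlock} if a divisor of $m$ lies strictly between any two divisors of $n$ that exceed 1, and the same holds with $m$ and $n$ exchanged. For instance, the list $2,3,4,5,7,9,14,15,28,45$ shows that 28 and 45 interlock. An integer $n$ is {\it separable} if it interlocks with some $m$, and we write $A(x)$ for the number of separable $n\le x$. These notions come from \cite{eh:1}, where Erd\H os and Hall proved that $A(x)\gg x/\log\log x$ and left open whether $A(x)=o(x)$. In \cite{sc:wvd}, Cambie and van Doorn settled two other conjectures of \cite{eh:1}, on powers of 2 and on products of the first primes, and singled out this question as the main one remaining. In this article, we answer it and obtain an asymptotic formula for $A(x)$.

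The question is tied to the propinquity of divisors. For almost all $n$, the least value of $\log(d'/d)$ over divisors $d<d'$ of $n$ is $(\log n)^{1-\log 3+o(1)}$. The lower bound is proved in \cite{eh:2} and the upper bound in \cite{hm:gt}. In \cite{ar:as:gt}, this least value is shown to be normally within a bounded power of $\log\log n$ of $(\log n)/3^{\omega(n)}$; see also the survey \cite{gt:2}. We need versions of these results with an exceptional set much smaller than $x/\log\log x$, and with some control on the prime factors and the neighbors of the two close divisors. We prove them below. The other difficulty is that nothing is known in advance about the partner $m$. It is overcome by a symmetry argument, which shows that a suitable cluster of divisors of $n$ forces $m$ and $n$ to have the same least prime factor.

The letters $p,q,P,Q$ denote primes, $\gamma$ is Euler's constant, and $P^{-}(n)$ is the least prime factor of $n$, with $P^{-}(1):=\infty$. As usual, $\tau(n)$ counts the divisors of $n$, while $\omega(n)$ and $\Omega(n)$ count its prime factors without and with multiplicity. Throughout, $x$ is sufficiently large, implied constants are absolute unless otherwise indicated, and
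$$
L:=\log\log x,\qquad \kappa:=\log 3-1=0.0986\dots,\qquad T(n):=\frac{3^{\omega(n)}}{\log n}\quad(n\ge2).
$$

\section{Main results}

The first theorem shows that separability is essentially decided by comparing $P^{-}(n)$ with $T(n)$.

\begin{thm}\label{thm:1}
There is an absolute constant $C$ such that the following statements hold for all but $O(x/L^{5})$ integers $n\le x$.
\begin{enumerate}
\item[{\bf (a)}] If $P^{-}(n)\ge T(n)\exp\bigl(C(\log L)^{4}\bigr)$, then $n$ is separable.
\item[{\bf (b)}] If $P^{-}(n)\le T(n)\exp\bigl(-C(\log L)^{4}\bigr)$, then $n$ is not separable.
\end{enumerate}
\end{thm}

The second theorem answers the question of Erd\H os and Hall, and shows that their lower bound has the correct order of magnitude.

\begin{thm}\label{thm:2}
We have
$$
A(x)=\frac{e^{-\gamma}}{\log 3-1}\cdot\frac{x}{\log\log x}+O\Bigl(\frac{x(\log\log\log x)^{4}}{(\log\log x)^{2}}\Bigr).
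$$
In particular, the separable integers have density zero.
\end{thm}

The leading constant is $5.6936\dots$ The two corollaries describe the least prime factor of a separable integer.

\begin{cor}\label{cor:1}
Let $\epsilon>0$ be fixed. The number of separable $n\le x$ with $P^{-}(n)\le(\log x)^{\kappa-\epsilon}$ is $O_{\epsilon}(x/L^{5})$.
\end{cor}

\begin{cor}\label{cor:2}
Let $t>0$ be fixed. Among the separable $n\le x$, the proportion with $P^{-}(n)>(\log x)^{t}$ tends to $\min(1,\kappa/t)$ as $x\to\infty$.
\end{cor}

\section{Preliminary lemmas}

We fix the parameters
$$
J:=\lceil1000\log L\rceil,\qquad r:=J^{4},\qquad K:=\lfloor L\rfloor-J.
$$
For an integer $k\ge0$, {\it block} $k$ is the set of primes with $e^{k-1}<\log p\le e^{k}$. We write $\omega(n;j,k)$ and $\Omega(n;j,k)$ for the number of prime factors of $n$ in the blocks $j+1,\dots,k$, without and with multiplicity. The largest divisor of $n$ composed of primes from the blocks $0,\dots,k$ is denoted by $n_{[k]}$. By Mertens' theorem, the sum of $1/p$ over the blocks $j+1,\dots,k$ is $k-j+O(1)$. When $k\le\lceil L\rceil$, this remains true under the restriction $p\le x$.

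\begin{lem}\label{lem:1}
Let $f$ be a nonnegative multiplicative function, and put $\Pi(X):=\exp\bigl(\sum_{p\le X}(f(p)-1)/p\bigr)$.
\begin{enumerate}
\item[$(i)$] If $f(p^{\nu})\le(3/2)^{\nu}$ for all prime powers, then $\sum_{n\le X}f(n)\ll X\,\Pi(X)$ for $X\ge1$.
\item[$(ii)$] If $f\le1$, then $\sum_{X-Y<n\le X}f(n)\ll Y\,\Pi(X)$ for $X\ge 2$ and $X^{1/2}\le Y\le X$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(i)$ follows from the inequality of Halberstam and Richert, Theorem 01 of \cite{rrh:gt}. Part $(ii)$ is a special case of Theorem 1 of \cite{ps}.
\end{proof}

We say that $n$ is {\it regular up to} $k_{0}$ if it is not divisible by the square of any prime $p>e^{J}$ and if, for all integers $-1\le j<k\le k_{0}$,
\begin{equation}\label{reg}
0.99(k-j)-J\le\omega(n;j,k)\le\Omega(n;j,k)\le1.01(k-j)+J.
\end{equation}
Applying \eqref{reg} to single blocks, we then have
\begin{equation}\label{size}
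\log n_{[k]}\le\sum_{0\le i\le k}(J+1.01)e^{i}\le2Je^{k}\qquad(0\le k\le k_{0}).
\end{equation}
An integer $n\le x$ is called {\it regular} if it is regular up to $\lceil L\rceil$. We put
$$
H(n):=\omega(n)\log3-L.
$$
For regular $n$, \eqref{reg} gives $0.087L\le H(n)\le0.11L$. Also, $e^{H(n)}\le T(n)\le2e^{H(n)}$ for $\sqrt{x}<n\le x$.

\begin{lem}\label{lem:2}
All but $O(x/L^{7})$ integers $n\le x$ are regular.
\end{lem}

\begin{proof}
The condition on squares excludes $O(xe^{-J})$ integers. Fix $j,k$ and write $\ell=k-j$. By Lemma \ref{lem:1} $(i)$ with $f(n)=1.01^{\Omega(n;j,k)}$, the upper bound in \eqref{reg} fails for
$$
\ll x\exp\bigl(0.01\ell-(1.01\ell+J)\log1.01\bigr)\le xe^{-J/101}
$$
integers. With $f(n)=0.99^{\omega(n;j,k)}$, we see that the lower bound fails for
$$
\ll x\exp\bigl(-0.01\ell-(0.99\ell-J)\log0.99\bigr)\le xe^{-J/101}
$$
integers. There are $O(L^{2})$ pairs $(j,k)$, and $e^{-J/101}\le L^{-9}$.
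\end{proof}

Put $y:=\exp(e^{K})$ and consider the random integer $N:=\prod_{p\le y}p^{\nu_{p}}$, where the $\nu_{p}$ are independent and $\PP(\nu_{p}=\nu)=(1-1/p)p^{-\nu}$ for $\nu\ge0$.

\begin{lem}\label{lem:3}
Uniformly over all sets $\mathcal{S}$ of positive integers,
$$
\frac{1}{x}|\{n\le x:\ n_{[K]}\in\mathcal{S}\}|=\PP(N\in\mathcal{S})+O(L^{-7}).
$$
In particular, $N$ is regular up to $K$ with probability $1-O(L^{-7})$.
\end{lem}

\begin{proof}
This is the fundamental lemma of the Kubilius model. By \cite{gt:1}, the error is $\ll z^{-z}+x^{-1/2}$ with $z=(\log x)/\log y$, and here $z\ge e^{J}$. The last assertion follows from Lemma \ref{lem:2}.
\end{proof}

\begin{lem}\label{lem:4}
Let $I$ be a bounded interval of length $|I|\ge e^{-L}$.
\begin{enumerate}
\item[$(i)$] If $k\ge J$, the sum of $1/p$ over the primes of block $k$ with $\log p\in I$ is $\ll|I|e^{-k}$.
\item[$(ii)$] If $I\subset[e^{J},\infty)$, the sum of $1/p$ over the primes $p\equiv1\pmod{101}$ with $\log p\in I$ is $\gg\int_{I}dt/t$.
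\end{enumerate}
\end{lem}

\begin{proof}
We use the prime number theorem for the moduli 1 and 101, with the error term $O(X\exp(-c\sqrt{\log X}))$. Let $t\ge e^{J-1}$ and $e^{-L}\le\ell\le1$. Since $t\gg L^{1000}$, the error at $X\asymp e^{t}$ is $o(\ell e^{t}/t)$. For either modulus, the primes with $\log p$ between $t$ and $t+\ell$ therefore have reciprocal sum $\asymp\ell/t$. Both claims follow by cutting $I$ into such pieces. For $(i)$, we first replace $I$ by a subinterval of $[e^{k-1},e^{k}]$ that contains $I\cap[e^{k-1},e^{k}]$ and has length between $e^{-L}$ and $|I|$.
\end{proof}

The next lemma is proved by the first moment method of \cite{eh:2}.

\begin{lem}\label{lem:5}
For all but $O(x/L^{7})$ integers $n\le x$, any two divisors $d<d'$ of $n$ satisfy $\log(d'/d)>e^{-h}$, where $h=\lceil H(n)\rceil+5J$.
\end{lem}

\begin{proof}
We may assume that $n$ is regular, so that $L/12\le h\le L/9$. Then $\Omega(n)-\omega(n)\le\Omega(n;-1,\lceil\log J\rceil)\le2J$, and \eqref{reg} gives
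$$
\Omega(n;-1,k)\le\omega(n)-0.99(L-k)+3J\qquad(0\le k\le\lceil L\rceil).
$$
Since $0.99\log3>1$, it follows that
\begin{equation}\label{weight}
3^{\Omega(n;-1,k)}\le e^{k+h-J}\qquad(0\le k\le\lceil L\rceil).
\end{equation}
We now fix an integer $h\in[L/12,L/9]$ and put $\eta:=e^{-h}$. It is enough to show that $O(xLe^{-J})$ integers $n\le x$ satisfy \eqref{weight} and have two divisors $d<d'\le de^{\eta}$. On removing the common factor of $d$ and $d'$, such an integer can be written as $n=D_{1}D_{2}c$ with $D_{1}<D_{2}\le D_{1}e^{\eta}$.

For each $D_{2}$ there are at most $\eta D_{2}$ choices of $D_{1}$. The case $D_{2}\le\eta^{-2}$ thus contributes $\ll x\eta\log(1/\eta)$, which is acceptable.

Suppose that $D_{2}>\eta^{-2}$ and $e^{j}<D_{2}\le e^{j+1}$, where $1\le j\le\log x-1$. Put $k:=\lceil\log(j+1)\rceil$ and $f(n):=3^{-\Omega(n;-1,k)}$. This function is completely multiplicative, and $f(p)=1/3$ for $p\le e^{j+1}$. By \eqref{weight}, we have $1\ll j\eta^{-1}e^{-J}f(n)$. We apply Lemma \ref{lem:1} $(ii)$ to the sum over $D_{1}$, with $X=D_{2}$ and $Y=2\eta D_{2}$, and then Lemma \ref{lem:1} $(i)$ to the sum over $D_{2}$. This yields
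$$
\sum_{D_{1},D_{2}}\frac{f(D_{1})f(D_{2})}{D_{1}D_{2}}\ll\eta j^{-4/3}.
$$
For $X=x/(D_{1}D_{2})\ge1$, we have $\log 2X\gg1+|\log x-2j|$, and so
$$
\sum_{c\le X}f(c)\ll X\bigl(j^{-2/3}+(1+|\log x-2j|)^{-2/3}\bigr).
$$
The total contribution is therefore
$$
\ll xe^{-J}\sum_{1\le j\le\log x}\Bigl(\frac{1}{j}+\frac{1}{j^{1/3}(1+|\log x-2j|)^{2/3}}\Bigr)\ll xLe^{-J}.\qedhere
$$
\end{proof}

We turn to the existence of close divisors. As in \cite{hm:gt}, we measure the set of real numbers that are close to the logarithm of a ratio of divisors, and then hit this set with a further prime. In place of the Fourier analysis used there, we compare the growth of its measure with exact tripling. We write
$$
H_{u,v}:=\omega(N;u,v)\log3-v.
$$

\begin{lem}\label{lem:6}
Let $u,v$ be integers with $J\le u<v-r$ and $v\le K$. With probability $1-O(L^{-7})$, either $H_{u,v}<r+1$, or $N$ has distinct coprime divisors $D_{1},D_{2}$, composed of primes from the blocks $u+1,\dots,v$, such that
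$$
|\log(D_{1}/D_{2})|\le\exp(r-H_{u,v}).
$$
\end{lem}

\begin{proof}
Put $s:=v-r$. The primes $p\equiv1\pmod{101}$ of the blocks $s+1,\dots,v$ are called {\it reserved}, and all other primes of the blocks $u+1,\dots,v$ are called {\it ordinary}. The reserved primes have reciprocal sum $r/100+O(1)$. If $R$ of them divide $N$, then $\EE e^{R}\ll\exp((e-1)r/100)$. Hence $R\le r/50$ with probability $1-O(L^{-7})$.

\medskip
{\it The construction.} Fix an integer $1\le h\le L$ and put $\eta:=e^{-h}$. We start from the set $V=[-\eta,\eta]$ and examine the ordinary primes $q$ in increasing order. Whenever $q\mid N$, we replace $V$ by
$$
V\cup(V+\log q)\cup(V-\log q).
$$
Let $V_{q}$ be the set just before $q$ is examined, and let $U_{k}$ be the set once block $k$ is completed. These sets increase, they are symmetric about 0, and their components have length at least $2\eta$. Writing $|V|$ for the Lebesgue measure, we define
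$$
\xi(V,t):=\frac{1}{2}\Bigl(3-\frac{|V\cup(V+t)\cup(V-t)|}{|V|}\Bigr)\in[0,1].
$$
By inclusion and exclusion,
$$
|V|\,\xi(V,t)\le|V\cap(V+t)|+|V\cap(V+2t)|.
$$
For $i=1,2$, the measure of $V\cap(V+i\log q)$ is that of the set of $z\in V$ with $\log q\in(z-V)/i$. We apply Lemma \ref{lem:4} $(i)$ to each component of $(z-V)/i$ and integrate over $z\in V$. For each fixed set $V$ as above and $u<k\le v$, we obtain
\begin{equation}\label{overlap}
\sum_{q\text{ in block }k}\frac{\xi(V,\log q)}{q}\ll|V|e^{-k}.
\end{equation}

Let $\xi_{q}:=\xi(V_{q},\log q)$ and, summing over ordinary primes, put
$$
X:=\sum_{q\mid N}\xi_{q},\qquad Y:=\sum_{q}\frac{\xi_{q}}{q}.
$$
The variable $\xi_{q}$ depends only on the primes examined before $q$, and we have $1+(e^{\xi_{q}}-1)/q\le\exp(2\xi_{q}/q)$. Successive conditioning gives $\EE e^{X-2Y}\le1$. Thus
\begin{equation}\label{mart}
X\le2Y+J
\end{equation}
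except with probability at most $e^{-J}$.

The set $U_{v}$ is independent of the reserved primes. Hence the implication
\begin{equation}\label{hit}
\sum_{\substack{p\text{ reserved}\\ \log p\in U_{v}}}\frac{1}{p}\ge J\quad\Longrightarrow\quad p\mid N\text{ for some reserved }p\text{ with }\log p\in U_{v}
\end{equation}
also fails with probability at most $e^{-J}$.

\medskip
{\it The choice of $h$.} Outside an event of probability $O(L^{-7})$, the integer $N$ is regular up to $K$, we have $R\le r/50$, and \eqref{mart} and \eqref{hit} hold for every $1\le h\le L$. We assume all this, together with $H_{u,v}\ge r+1$, and we take
$$
h:=\lceil\omega(N;u,s)\log3-s\rceil+2J.
$$
By \eqref{reg}, we have $1\le H_{u,v}-r\le h\le L$.

The number $G$ of ordinary primes dividing $N$ is at least $\omega(N;u,s)+0.97r-J$. Each of them multiplies the measure by $3-2\xi_{q}$, and $\log(3-2\xi_{q})\ge\log3-2\xi_{q}$. Therefore
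$$
\log|U_{v}|\ge-h+G\log3-2X\ge v+(0.97\log3-1)r-2X-O(J).
$$
On the other hand, \eqref{size} shows that
\begin{equation}\label{support}
U_{k}\subset[-3Je^{k},3Je^{k}]\qquad(u<k\le v).
\end{equation}
Since $0.97\log3-1>0.065$, we deduce that $X\ge0.03r$, and then $Y\gg r$ by \eqref{mart}.

Within block $k$, the set $V_{q}$ takes at most $J+3$ values, all contained in $U_{k}$. So \eqref{overlap} gives $Y\ll J\sum_{u<k\le v}|U_{k}|e^{-k}$. For $u<k\le s$, our choice of $h$ and \eqref{reg} imply
$$
|U_{k}|e^{-k}\le2e^{-h-k}3^{\omega(N;u,k)}\le2e^{-2J}3^{J}(e\cdot3^{-0.99})^{s-k},
$$
and the sum of these terms is $O(1)$. Consequently,
$$
\sum_{s<k\le v}|U_{k}|e^{-k}\gg\frac{r}{J}=J^{3}.
$$
By \eqref{support}, the left side is $\ll\int_{U_{v}}\min(e^{-s},J/|t|)\,dt$. The ranges $|t|<2e^{s}$ and $e^{v}/2<|t|\le3Je^{v}$ contribute $O(J\log J)$ to this integral. By symmetry, it follows that
$$
\int_{U_{v}\cap[2e^{s},\,e^{v}/2]}\frac{dt}{t}\gg J^{2}.
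$$
Every component of $U_{v}\cap(e^{s},e^{v}]$ that meets $[2e^{s},e^{v}/2]$ has length at least $\eta$. Hence, by Lemma \ref{lem:4} $(ii)$, the sum in \eqref{hit} is $\gg J^{2}$, and some reserved prime $p\mid N$ has $\log p\in U_{v}$. This means that $|\log p-\log(D_{2}/D')|\le\eta$ for some coprime divisors $D',D_{2}$ of $N$ composed of ordinary primes. The result follows with $D_{1}:=pD'$.
\end{proof}

The following lemma says that such a pair has no unexpected neighbors.

\begin{lem}\label{lem:7}
Put $u:=100r$, $v:=K-J$ and $w:=e^{22r}$, and let $1\le h\le L$ be an integer. The probability that the three conditions below hold simultaneously is $O(e^{-r})$.
\begin{enumerate}
\item[$(i)$] $N$ is regular up to $K$, and $3^{\omega(N;u,k)}\le e^{k+h+2r}$ for $u<k\le v$.
\item[$(ii)$] $N$ has distinct coprime divisors $D_{1},D_{2}$, composed of primes from the blocks $u+1,\dots,v$, with $|\log(D_{1}/D_{2})|\le e^{-h}$.
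\item[$(iii)$] For some such pair, $N$ has a divisor $D$ with $|\log(D/D_{1})|\le w$ and $D/D_{[u]}\notin\{D_{1},D_{2}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that they hold. By regularity, $N/N_{[u]}$ is squarefree. Let $P$ be the largest prime factor of $D_{1}D_{2}$, and let $k$ be its block. After possibly exchanging $D_{1}$ and $D_{2}$, the prime $P$ divides both or neither of $D_{1}$ and $D$, and we have $|\log(D/D_{1})|\le2w$. Let $Q$ be the largest prime dividing exactly one of $D_{1}$ and $D/D_{[u]}$, and let $j$ be its block. Then $Q\ne P$ and $u<j\le K$. With $M:=N/(PQ)$, we can write
$$
\frac{D_{1}}{D_{2}}=P^{\pm1}Q^{\varepsilon}\frac{D_{1}'}{D_{2}'},\qquad\frac{D}{D_{1}}=Q^{\pm1}\frac{D'}{(D_{1}')_{[j]}}.
$$
Here $\varepsilon\in\{0,\pm1\}$, the integers $D_{1}',D_{2}'$ are coprime squarefree divisors of $M$ composed of primes from the blocks $u+1,\dots,k$, and $D'$ divides $M_{[j]}$.

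Since $M\mid N$, condition $(i)$ gives
$$
3^{\omega(M;u,k)}\le e^{k+h+2r},\qquad\tau(M_{[j]})\le2^{\Omega(M;-1,j)}\ll e^{0.71j+J}.
$$
Fix $j$, $k$ and an integer $M$ satisfying these two bounds. They limit the number of choices of $(D_{1}',D_{2}')$ and of $D'$ respectively. Once these and the exponents are chosen, $\log Q$ is confined to an interval of length $4w$. Once $Q$ is also chosen, $\log P$ is confined to an interval of length $2e^{-h}$. Moreover, $\PP(N=MPQ)=\PP(N=M)/(PQ)$. We sum over $P$ and then $Q$ with Lemma \ref{lem:4} $(i)$, and finally over $M$. The probability in question is
$$
\ll\sum_{u<k\le v}\ \sum_{j>u}e^{k+h+2r}\cdot e^{0.71j+J}\cdot we^{-j}\cdot e^{-h-k}\ll Le^{24r+J-0.29u}\ll e^{-r}.\qedhere
$$
\end{proof}

The last lemma is the obstruction to separability. It does not involve $x$.

\begin{lem}\label{lem:8}
Let $n=an'$, where $\omega(a)\ge3$ and $P^{-}(n')>a^{6}$. Put $p:=P^{-}(a)$ and $\eta:=1/(6p)$. Assume that
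\begin{enumerate}
\item[$(i)$] $a$ has two divisors $d<d'\le3d/2$;
\item[$(ii)$] $n'$ has two divisors with $a^{4}<D_{1}<D_{2}\le D_{1}e^{\eta}$;
\item[$(iii)$] every divisor of $n$ in $[D_{1}a^{-4},D_{1}a^{6}]$ is the product of $D_{1}$ or $D_{2}$ by a divisor of $a$.
\end{enumerate}
Then $n$ is not separable.
\end{lem}

\begin{proof}
Suppose that $m$ interlocks with $n$. In any interval contained in $(1,\infty)$, the numbers of divisors of $m$ and of $n$ differ by at most 1. We also have $p\nmid m$. Indeed, there is a divisor of $m$ strictly between $p$ and the next divisor of $n$, and no divisor of $n$ separates it from $p$.

\medskip
{\it The small primes of $m$.} Write $\tau:=\tau(a)\ge8$, and let $b$ be the largest divisor of $m$ composed of primes at most $a$. We claim that $b\le a^{2}$. Otherwise, multiplying together the prime factors of $b$ one at a time would produce two divisors of $m$ in $(a,a^{3}]$, where $n$ has none. The divisors of $b$ other than 1 thus lie in $(1,a^{2}]$, and they include all the divisors of $m$ in $(1,a]$. Each of these two intervals contains exactly $\tau-1$ divisors of $n$. Hence $|\tau(b)-\tau|\le1$.

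\medskip
{\it The divisors of $m$ near $D_{1}$.} Define
$$
\mathcal{E}:=\{E\mid(m/b):\ D_{1}a^{-4}\le E\le D_{1}a^{4}\},\qquad\mathcal{C}:=\{Ec:\ E\in\mathcal{E},\ c\mid b\}.
$$
The set $\mathcal{C}$ lies in $[D_{1}a^{-4},D_{1}a^{6}]$ and contains every divisor of $m$ in $[D_{1},D_{2}a]$. By $(iii)$, each of these two intervals contains exactly $2\tau$ divisors of $n$. Therefore
$$
2\tau-1\le|\mathcal{C}|=|\mathcal{E}|\tau(b)\le2\tau+1.
$$
This forces $|\mathcal{E}|=2$, and then $|\mathcal{C}|=2\tau$ by parity. We write $\mathcal{E}=\{E_{1},E_{2}\}$ with $E_{1}<E_{2}$.

Let $\alpha_{1}<\dots<\alpha_{\tau}$ be the logarithms of the divisors of $a$. Let $\beta_{1}<\dots<\beta_{2\tau}$ be the values of $\log(D/D_{1})$ for the divisors $D$ of $n$ in $[D_{1},D_{2}a]$, and let $\zeta_{1}<\dots<\zeta_{2\tau}$ be its values for $D\in\mathcal{C}$. The $\beta_{i}$ are obtained by listing each $\alpha_{i}$ twice, increasing one copy by at most $\eta$, and sorting. Hence
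$$
\alpha_{i}\le\beta_{2i-1}<\beta_{2i}\le\alpha_{i}+\eta\qquad(1\le i\le\tau).
$$
Each of the $2\tau-1$ open intervals between consecutive $\beta_{i}$ contains exactly one $\zeta_{j}$, and the remaining $\zeta_{j}$ lies outside $[\beta_{1},\beta_{2\tau}]$. According as it lies below or above, either all the $\zeta_{2i}-\alpha_{i}$ or all the $\zeta_{2i-1}-\alpha_{i}$ belong to $[0,\eta]$.

\medskip
{\it Reflection.} The set $\mathcal{C}$ is invariant under $D\mapsto E_{1}E_{2}b/D$, so $\zeta_{j}+\zeta_{2\tau+1-j}$ does not depend on $j$. Likewise, $\alpha_{i}+\alpha_{\tau+1-i}=\log a$. With $i':=\tau+1-i$, the sum
$$
(\zeta_{2i}-\alpha_{i})+(\zeta_{2i'-1}-\alpha_{i'})
$$
is therefore independent of $i$. It follows that {\it each} of the two sequences $(\zeta_{2i}-\alpha_{i})$ and $(\zeta_{2i-1}-\alpha_{i})$ is contained in an interval of length $\eta$.

By $(i)$, there is an index $i<\tau$ with $\alpha_{i+1}-\alpha_{i}\le\log(3/2)$. Since $\eta\le1/12$, we get
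$$
\zeta_{2}-\zeta_{1}\le\zeta_{2i}-\zeta_{2i-1}+2\eta\le\zeta_{2i+1}-\zeta_{2i-1}+2\eta\le\log(3/2)+3\eta<\log2.
$$
Let $q:=P^{-}(b)$. Every element of $\mathcal{C}$ other than $E_{1}$ and $E_{2}$ is at least $qE_{1}\ge2E_{1}$. The three smallest elements of $\mathcal{C}$ are thus $E_{1}<E_{2}<qE_{1}$, and $\zeta_{3}-\zeta_{1}=\log q$. As $\alpha_{2}-\alpha_{1}=\log p$, we conclude that
$$
|\log(q/p)|=|(\zeta_{3}-\alpha_{2})-(\zeta_{1}-\alpha_{1})|\le\eta<\log(1+1/p).
$$
Hence $q=p$, which contradicts $p\nmid m$.
\end{proof}

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{thm:1}a}

As in the lower bound of \cite{eh:1}, we construct a partner by replacing each prime factor $p$ of $n$ with the next prime $p^{+}$.

For an integer $1\le h\le L$, we call $p$ $h$-{\it bad} if $p\ge e^{h+J}$ and $p^{+}-p>pe^{-h}/(2L)$. By Bertrand's postulate, the gaps $p^{+}-p$ with $X\le p<2X$ add up to at most $3X$. So this range contains at most $6Le^{h}$ primes that are $h$-bad. Summing over $X=2^{i}e^{h+J}$, we find that the $h$-bad primes have reciprocal sum at most $12Le^{-J}$. Thus only $O(xL^{2}e^{-J})$ integers $n\le x$ have a prime factor that is $h$-bad for some $h$.

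Let $n\le x$ be a regular integer with no such prime factor that satisfies the conclusion of Lemma \ref{lem:5}, and put $h:=\lceil H(n)\rceil+5J$. If $C$ is large enough, the hypothesis of (a) gives $P^{-}(n)\ge e^{h+J}$. Then $n$ is squarefree by regularity, and
$$
\sum_{p\mid n}\log\frac{p^{+}}{p}\le\frac{\omega(n)e^{-h}}{2L}\le e^{-h}.
$$
Set $m:=\prod_{p\mid n}p^{+}$. The map $d\mapsto d^{+}:=\prod_{p\mid d}p^{+}$ is a bijection from the divisors of $n$ to those of $m$, and $0<\log(d^{+}/d)\le e^{-h}$ for $d>1$. If $d_{2}<\dots<d_{\tau(n)}$ are the divisors of $n$ that exceed 1, then Lemma \ref{lem:5} gives
$$
d_{2}<d_{2}^{+}<d_{3}<d_{3}^{+}<\dots<d_{\tau(n)}<d_{\tau(n)}^{+}.
$$
Hence $m$ and $n$ interlock.

\subsection{Proof of Theorem \ref{thm:1}b}

We first find a gap among the prime factors of $N$. Put $g:=\lceil\log(20J)\rceil$. By Mertens' theorem, the probability that $N$ has no prime factor in $g$ given consecutive blocks is $\gg e^{-g}\gg1/J$. The blocks $20r+1,\dots,21r$ contain at least $J^{3}$ disjoint groups of $g$ consecutive blocks, and the corresponding events are independent. So, with probability $1-O(L^{-7})$, there is an integer $t$ such that
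\begin{equation}\label{gap}
20r\le t\le21r-g\quad\mbox{and}\quad\omega(N;t,t+g)=0.
\end{equation}

Let $u,v,w$ be as in Lemma \ref{lem:7}. By Lemmas \ref{lem:2} and \ref{lem:3}, all but $O(x/L^{7})$ integers $n\le x$ are regular, exceed $\sqrt{x}$, and are such that the value $N=n_{[K]}$ has the following properties.
\begin{enumerate}
\item[$\bullet$] It satisfies \eqref{gap} for some $t$.
\item[$\bullet$] It satisfies the conclusion of Lemma \ref{lem:6} for the two pairs $(J,20r)$ and $(u,v)$.
\item[$\bullet$] It avoids the event of Lemma \ref{lem:7} for every $1\le h\le L$.
\end{enumerate}
Let $n$ be such an integer, and assume the hypothesis of (b). We verify the hypotheses of Lemma \ref{lem:8} with $a:=n_{[t]}$ and $n':=n/a$.

By \eqref{reg}, we have $\omega(a)\ge3$, so that $p:=P^{-}(a)=P^{-}(n)$. By \eqref{size} and \eqref{gap},
$$
6\log a\le12Je^{t}<e^{t+g}<\log P^{-}(n').
$$
The first of these inequalities also gives $6\log a\le w$.

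Next, \eqref{reg} gives $H_{J,20r}\ge1.7r$. By Lemma \ref{lem:6}, the integer $a$ has two distinct divisors whose logarithms differ by at most $e^{-0.7r}$. This proves $(i)$.

Again by \eqref{reg}, we have $\omega(n;u,v)=\omega(n)+O(r)$, and so $H_{u,v}=H(n)+O(r)$. In particular, $h:=\lfloor H_{u,v}-r\rfloor$ satisfies $1\le h\le L$. Lemma \ref{lem:6} provides coprime divisors $D_{1}<D_{2}$ of $n'$, composed of primes from the blocks $u+1,\dots,v$, such that
$$
\log(D_{2}/D_{1})\le e^{-h}\le\frac{e^{O(r)}}{T(n)}.
$$
Since $r\ll(\log L)^{4}$, the right side is at most $1/(6p)$ if $C$ is large enough. Moreover, $\log D_{1}\ge e^{u}-1>4\log a$. This proves $(ii)$.

Finally, let $D$ be a divisor of $n$ in $[D_{1}a^{-4},D_{1}a^{6}]$. Then $|\log(D/D_{1})|\le w$. By \eqref{size}, we have $\log D\le2Je^{v}+w\le e^{K}$, and so $D\mid n_{[K]}$. For $u<k\le v$, \eqref{reg} gives
$$
3^{\omega(n;u,k)}=e^{H_{u,v}+v}\,3^{-\omega(n;k,v)}\le e^{H_{u,v}+k}\,3^{J}\le e^{k+h+2r}.
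$$
The first two conditions of Lemma \ref{lem:7} thus hold, and the third must fail. Hence $D$ equals $D_{1}D_{[u]}$ or $D_{2}D_{[u]}$. In both cases $D_{[u]}\le a^{6}<P^{-}(n')$, so that $D_{[u]}\mid a$. This proves $(iii)$, and Lemma \ref{lem:8} shows that $n$ is not separable.

\subsection{Proof of Theorem \ref{thm:2}}

Put $Z:=\omega(N;J,K)\log3-L$ and $\mathcal{I}:=[L/12,L/9]$. Since $\omega(N;J,K)$ is a sum of independent indicator variables,
$$
\mu:=\EE Z=\kappa L+O(J),\qquad\EE(Z-\mu)^{2}\ll L.
$$
If $n\in(\sqrt{x},x]$ is regular and $N=n_{[K]}$, then $Z=\log T(n)+O(J)$, $Z\in\mathcal{I}$ and $P^{-}(N)=P^{-}(n)$. In particular, $\PP(Z\notin\mathcal{I})\ll L^{-7}$. By Theorem \ref{thm:1} and Lemma \ref{lem:3}, there is an absolute constant $C'$ such that
$$
\rho(C'r)-O(L^{-5})\le\frac{A(x)}{x}\le\rho(-C'r)+O(L^{-5}),
$$
where
$$
\rho(\sigma):=\PP\bigl(Z\in\mathcal{I},\ P^{-}(N)>e^{Z+\sigma}\bigr).
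$$

Let $|\sigma|\le C'r$. When $Z\in\mathcal{I}$, the primes $p\le e^{Z+\sigma}$ are at most $\log x$, so they lie in the blocks $0,\dots,J$. Their exponents in $N$ are independent of $Z$. Given $Z\in\mathcal{I}$, the conditional probability of $P^{-}(N)>e^{Z+\sigma}$ is therefore
$$
\prod_{p\le e^{Z+\sigma}}\Bigl(1-\frac{1}{p}\Bigr)=\frac{e^{-\gamma}}{Z}+O\Bigl(\frac{r}{L^{2}}\Bigr)
$$
by Mertens' theorem. For $Z\in\mathcal{I}$, we also have
$$
\frac{1}{Z}=\frac{1}{\mu}-\frac{Z-\mu}{\mu^{2}}+O\Bigl(\frac{(Z-\mu)^{2}}{L^{3}}\Bigr).
$$
The variable $Z-\mu$ has mean zero, and its integral over the event $Z\notin\mathcal{I}$ is $O(L^{-3})$ by the Cauchy--Schwarz inequality. Taking expectations, we obtain
$$
\rho(\sigma)=\frac{e^{-\gamma}}{\mu}+O\Bigl(\frac{r}{L^{2}}\Bigr)=\frac{e^{-\gamma}}{\kappa L}+O\Bigl(\frac{(\log L)^{4}}{L^{2}}\Bigr),
$$
which is the required estimate.

\section{Proof of the corollaries}

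\subsection{Proof of Corollary \ref{cor:1}}

We may assume that $\epsilon<1$. By Lemma \ref{lem:1} $(i)$ with $f(n)=(1\pm\epsilon/2)^{\omega(n)}$, the inequality $|\omega(n)-L|\le\epsilon L/2$ holds for all but $O(x/(\log x)^{c})$ integers $n\le x$, where $c=c(\epsilon)>0$. Thus
\begin{equation}\label{normal}
|\log T(n)-\kappa L|\le0.6\,\epsilon L
\end{equation}
for all but $O_{\epsilon}(x/L^{5})$ integers $n\le x$. For large $x$, an integer that satisfies \eqref{normal} and $P^{-}(n)\le(\log x)^{\kappa-\epsilon}$ also satisfies the hypothesis of Theorem \ref{thm:1}b.

\subsection{Proof of Corollary \ref{cor:2}}

For $t<\kappa$, the result follows from Corollary \ref{cor:1} and Theorem \ref{thm:2}. Let $t>\kappa$. By \eqref{normal} with $\epsilon$ small enough and by Theorem \ref{thm:1}a, all but $O_{t}(x/L^{5})$ of the integers $n\le x$ with $P^{-}(n)>(\log x)^{t}$ are separable. By Lemma \ref{lem:3} and Mertens' theorem, there are $(1+o(1))e^{-\gamma}x/(tL)$ such integers. It remains to divide by $A(x)$. The case $t=\kappa$ follows by monotonicity.

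\section{Conclusion}

The lower bound in Theorem \ref{thm:2} counts only integers $n$ that interlock with $\prod_{p\mid n}p^{+}$. Thus, although the definition allows any partner, this one works for all but a proportion $O((\log L)^{4}/L)$ of the separable integers up to $x$.

Our estimates do not give the true size of the exceptional set in Theorem \ref{thm:1}b. For example, Corollary \ref{cor:1} shows that there are $O(x/L^{5})$ even separable integers up to $x$, while \cite{sc:wvd} shows that there are infinitely many. It would be interesting to determine their order of magnitude.

\end{document}
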